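\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathbb{I}_d}
\newcommand{\law}{\mathscr{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of the Fang--R\"ollin bound for\\
multivariate normal approximation on convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Fang and R\"ollin on normal
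approximation of bounded Stein couplings in the convex distance. The proof uses
Gaussian smoothing, one Taylor expansion and one pointwise estimate for
derivatives. It recovers every power of the dimension in the original bound and
improves some of the terms.
\end{abstract}

\section{Introduction}

Let $Z$ be a standard Gaussian vector in $\R^d$, $d\geq1$. We measure how far
the law of a random vector $W$ is from that of $Z$ by
\begin{equation}\label{dc}
 d_c\bigl(\law(W),\law(Z)\bigr)=\sup_{A}\,\bigl|\P(W\in A)-\P(Z\in A)\bigr|,
\end{equation}
the supremum being over the convex Borel sets $A\subset\R^d$.

G\"otze \cite{Go} estimated \eqref{dc} by Stein's method for sums of independent
vectors (see the account of Bhattacharya and Holmes \cite{BH}). Rinott and Rotar
\cite{RR} allowed dependence, at the price of a logarithmic factor. Fang and
R\"ollin \cite[Theorem~2.1]{FR} removed the logarithm and covered all bounded
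Stein couplings. Their theorem is still in use; see, for instance, Butyrin,
Moulines, Naumov and Samsonov \cite{BMNS}. Sharper results under additional
structure are due to Fang \cite{Fa}, Fang and Koike \cite{FK}, Cai, Yang and
Zhang \cite{CYZ} and Ling \cite{Li}, among others. For the general theorem, we
know of no proof other than the original one.

Our purpose is to simplify that proof, which smooths twice: first with the
piecewise quadratic cutoff of Bentkus \cite{Be}, and then along the
Ornstein--Uhlenbeck semigroup. Small and large times therefore need different
formulas for the derivatives. The large-time remainder is split into four
further terms, and the outcome is a recursive inequality with logarithms that
has to be solved twice. We make two changes. First, we smooth only with the
Gaussian kernel and take the Taylor expansion one order further. All times are
then treated alike, and a single function of the distance to the boundary
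dominates every derivative that occurs. Second, we take the smoothing width
proportional to the unknown distance \eqref{dc} itself. No logarithm appears,
and no parameter is left to optimise.

Gaussian smoothing is more expensive than the cutoff of Bentkus by a factor
$d^{1/2}$. The loss is recovered because we estimate derivatives by Bessel's
inequality, which does not involve the dimension, and never by pointwise bounds
on Hermite polynomials. The resulting bound is in fact somewhat stronger than
that of \cite{FR}, although we do not claim that its powers of $d$ are optimal.
Apart from textbook facts, we quote only Ball's bound \cite{Ba} on Gaussian
surface area, which \cite{FR} also requires.

The individual tools have precedents. The smoothing inequality and the
interpolation are the classical ones used in \cite{Go,BH}. As in \cite{RR,FR},
we bound the probability that $W$ is near a boundary in terms of \eqref{dc}.
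Schulte and Yukich \cite{SY} used the distance to the boundary to obtain $L^2$
bounds on the Hessian of the Stein solution; see also Nourdin, Peccati and Yang
\cite{NPY}. Fourth-order expansions with locally maximised derivatives appear,
for independent sums and rectangles, in Chernozhukov, Chetverikov and Koike
\cite{CCK}. Our Lemma~\ref{bessel} is a dual form of \cite[Lemma~4.3]{FR}, and
Bonis \cite{Bo} uses Hermite orthogonality in a similar way. The comparison
\eqref{mean} is of the kind made in \cite{Be,FR,Ra,Li}. What is new here is the
way these tools are combined.

Section~\ref{results} states the bound, with the theorem of Fang and R\"ollin as
a corollary. Section~\ref{proofs} contains all proofs.

\section{Main results}\label{results}

The following notion is due to Chen and R\"ollin \cite{CR} for $d=1$ and to Fang
and R\"ollin \cite{FR} in general.

\begin{definition}
Square integrable random vectors $W,W',G$ in $\R^d$ form a \emph{Stein coupling}
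if
\begin{equation}\label{stein}
 \E\langle G,F(W')-F(W)\rangle=\E\langle W,F(W)\rangle
\end{equation}
whenever $F:\R^d\to\R^d$ is such that the expectations exist.
\end{definition}

\begin{remark}\label{cov}
Put $D=W'-W$. Constant and linear $F$ in \eqref{stein} give $\E W=0$ and
$\E(G\otimes D)=\Cov(W)$.
\end{remark}

For vectors, matrices and higher-order arrays, $\langle\cdot,\cdot\rangle$ is
the entrywise inner product and $|\cdot|$ is the associated Euclidean norm. For
a random array $X$ we set $\|X\|=(\E|X|^2)^{1/2}$, and $\E^W$ is conditional
expectation given $W$. The letter $C$ stands for universal constants, not always
the same. Define
\[
 T_1=|D|^2,\qquad T_2=G\otimes D,\qquad T_3=G\otimes D\otimes D,\qquad
 B_k=\|\E^WT_k-\E T_k\|.
\]
These $B_k$ are the quantities of \cite{FR}:
\[
 B_1^2=\Var\E^W|D|^2,\qquad B_2^2=\sum_{i,j}\Var\E^W(G_iD_j),\qquad
 B_3^2=\sum_{i,j,k}\Var\E^W(G_iD_jD_k).
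\]

\begin{theorem}\label{main}
Suppose that $(W,W',G)$ is a Stein coupling in $\R^d$ with $\Cov(W)=\Id$, and
that $|G|\leq\alpha$ and $|D|\leq\beta$ for constants $\alpha,\beta>0$. Then
\begin{equation}\label{new}
 d_c\bigl(\law(W),\law(Z)\bigr)\leq
 C\Bigl(d^{5/4}\alpha\E|D|^2+d^{1/4}\beta+d^{3/8}B_2
 +\bigl(d^{5/4}\alpha B_1+d^{3/4}B_3\bigr)^{2/3}\Bigr).
\end{equation}
\end{theorem}

From this we obtain the original theorem exactly as stated in \cite{FR}.

\begin{corollary}[Fang and R\"ollin {\cite[Theorem~2.1]{FR}}]\label{FRthm}
With the same hypotheses,
\begin{equation}\label{old}
 d_c\bigl(\law(W),\law(Z)\bigr)\leq
 C\Bigl(d^{7/4}\alpha\E|D|^2+d^{1/4}\beta+d^{7/8}\alpha^{1/2}B_1^{1/2}
 +d^{3/8}B_2+d^{1/8}B_3^{1/2}\Bigr).
\end{equation}
\end{corollary}

\begin{remark}\label{pairs}
Both bounds remain valid if, in place of \eqref{stein}, we assume that
$\law(W')=\law(W)$, $\E^WD=-\lambda W$ and $G=D/(2\lambda)$ for some
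$\lambda>0$. For \eqref{old}, this variant is sketched in \cite{FR} and is
needed there for permutation statistics. We prove it at the end of
Section~\ref{proofs}.
\end{remark}

\section{Proof of main theorem}\label{proofs}

Let $Z$ and $Z'$ be standard Gaussian vectors, independent of each other and of
everything else, and write
\[
 \kappa=d_c\bigl(\law(W),\law(Z)\bigr),\qquad \sigma=\frac{\kappa}{64d^{3/4}}.
\]
Let $\cC$ be the class of Borel sets $A\subset\R^d$ such that $A$ or $A^c$ is
convex, and put $A^r=\{x:\dist(x,A)\leq r\}$, where $\dist(x,\emptyset)=\infty$.
The class $\cC$ is closed under complements, translations, dilations and
$A\mapsto A^r$. (If $A^c$ is convex, so is $(A^r)^c$, which consists of the
centres of the balls in $A^c$ of radius larger than $r$.) We use Ball's theorem
\cite{Ba} in the integrated form given by Bentkus \cite{Be}; see also Rai\v{c}
\cite[Proposition~1.1 and Theorem~1.2]{Ra}:
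\begin{equation}\label{ball}
 \P(Z\in A^r\setminus A)\leq4d^{1/4}r\qquad\text{for all }A\in\cC,\ r\geq0.
\end{equation}
In the three lemmas below, $W$ is an arbitrary random vector in $\R^d$.

\begin{lemma}\label{smooth}
We have
\[
 \sup_{A\in\cC}\bigl\{\P(W+\sigma Z\in A)-\P(Z'+\sigma Z\in A)\bigr\}
 \geq\kappa/4.
\]
\end{lemma}

\begin{proof}
Let $\nu=\law(W)-\law(Z')$. Since $\cC$ is closed under complements,
$\sup_\cC\nu=\kappa$ and $\inf_\cC\nu=-\kappa$. Put $r=2\sigma\sqrt d$, so that
$p:=\P(|\sigma Z|>r)\leq1/4$. If $A\in\cC$ and $|y|\leq r$, then
$A\subset A^r-y\subset A^{2r}$, and \eqref{ball} gives
\[
 \nu(A^r-y)\geq\nu(A)-8d^{1/4}r=\nu(A)-\kappa/4.
\]
For all other $y$ we have $\nu(A^r-y)\geq-\kappa$. Therefore
\[
 \P(W+\sigma Z\in A^r)-\P(Z'+\sigma Z\in A^r)=\E\,\nu(A^r-\sigma Z)
 \geq(1-p)\nu(A)-\kappa/4-p\kappa.
\]
The supremum of the right-hand side over $A\in\cC$ is
$(1-2p)\kappa-\kappa/4\geq\kappa/4$.
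\end{proof}

We write $\nabla^ku$ for the array of the $d^k$ partial derivatives of $u$ of
order $k$.

\begin{lemma}\label{bessel}
Let $f$ be a bounded Borel function, $s>0$ and $u(w)=\E f(w+sZ)$. For $k\geq1$,
\[
 |\nabla^ku(w)|^2\leq k!\,s^{-2k}\Var f(w+sZ).
\]
\end{lemma}

\begin{proof}
Let $n=(n_1,\dots,n_d)$ range over the multi-indices of order $k$, and let $H_n$
be the corresponding Hermite polynomials. Differentiating the Gaussian kernel
gives $\partial^nu(w)=s^{-k}\E\{f(w+sZ)H_n(Z)\}$. This derivative occurs $k!/n!$
times in $\nabla^ku$, so
\[
 |\nabla^ku(w)|^2=k!\,s^{-2k}\sum_n
 \Bigl(\E\Bigl\{f(w+sZ)\frac{H_n(Z)}{\sqrt{n!}}\Bigr\}\Bigr)^2.
\]
The variables $H_n(Z)/\sqrt{n!}$ are centred and orthonormal, so Bessel's
inequality applies.
\end{proof}

\begin{lemma}\label{deriv}
Let $A\in\cC$, $s>0$, $\beta\geq0$ and $u(w)=\P(w+sZ\in A)$. There is a Borel
function $m:\R^d\to[0,1]$ such that
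\begin{align}
 |\nabla^ku(w+y)|&\leq Cs^{-k}m(w)
   \qquad\text{for }w\in\R^d,\ |y|\leq\beta,\ k=2,3,4,\label{major}\\
 \E m(W)&\leq2\kappa+16d^{1/4}(\beta+s\sqrt d).\label{mass}
\end{align}
Moreover,
\begin{equation}\label{mean}
 |\E\nabla^3u(W)|\leq C\bigl(\kappa s^{-3}+(1+s^2)^{-3/2}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho(w)=\max\{\dist(w,A),\dist(w,A^c)\}$ be the distance from $w$ to the
boundary of $A$, and put
\[
 \ell=\beta+s\sqrt d,\qquad m(w)=\min\{1,\ell^2/\rho(w)^2\}.
\]
For $|y|\leq\beta$, the indicator $1_A(w+y+sZ)$ equals the constant $1_A(w)$
unless $\beta+s|Z|\geq\rho(w)$. As $\E|Z|^4\leq3d^2$, we have
$\E(\beta+s|Z|)^4\leq3\ell^4$, and Markov's inequality gives
\[
 \Var 1_A(w+y+sZ)\leq\P\bigl(\beta+s|Z|\geq\rho(w)\bigr)\leq3m(w)^2.
\]
Lemma~\ref{bessel} now yields \eqref{major}.

The sets $A^r$ and $(A^c)^r$ belong to $\cC$, cover $\R^d$ and have intersection
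$\{\rho\leq r\}$. By the definition of $\kappa$ and \eqref{ball},
\[
 \P(\rho(W)\leq r)=\P(W\in A^r)+\P(W\in(A^c)^r)-1\leq2\kappa+8d^{1/4}r.
\]
Substituting this into $\E m(W)=\int_0^1\P(\rho(W)<\ell x^{-1/2})\dd x$ gives
\eqref{mass}.

Finally, $f(x)=\P(W+x\in A)-\P(Z'+x\in A)$ satisfies $|f|\leq\kappa$, and
\[
 \E u(W+x)=\E f(x+sZ)+\P\bigl(x+\sqrt{1+s^2}\,Z\in A\bigr).
\]
Differentiate three times at $x=0$ and apply Lemma~\ref{bessel} to each term on
the right to obtain \eqref{mean}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $\kappa>d^{1/4}\beta$, since otherwise \eqref{new} holds. Let
$Lu(w)=\Delta u(w)-\langle w,\nabla u(w)\rangle$. We first bound $\E Lu(W)$ for
$u$ as in Lemma~\ref{deriv} with $s\geq\sigma$, and then integrate over $s$.

For $s\geq\sigma$ we have $\kappa\leq64d^{3/4}s$, hence $\beta\leq64d^{1/2}s$,
and \eqref{mass} gives
\begin{equation}\label{msize}
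 \|m(W)\|^2\leq\E m(W)\leq Cd^{3/4}s.
\end{equation}
Apply \eqref{stein} to the bounded function $F=\nabla u$, and expand
$\nabla u(W+D)$ to second order in $D$. Since $\E T_2=\Id$ by Remark~\ref{cov},
we get
\begin{equation}\label{taylor}
 -\E Lu(W)=\E\langle T_2-\E T_2,\nabla^2u(W)\rangle
 +\tfrac12\E\langle T_3,\nabla^3u(W)\rangle+R,
\end{equation}
where, by \eqref{major},
\[
 |R|\leq\E\Bigl\{|G||D|^3\sup_{|y|\leq\beta}|\nabla^4u(W+y)|\Bigr\}
 \leq C\alpha\beta s^{-4}\,\E\{T_1m(W)\}.
\]
For bounded $\Phi$, conditioning on $W$ and the Cauchy--Schwarz inequality give
\[
 |\E\langle T_k-\E T_k,\Phi(W)\rangle|\leq B_k\|\Phi(W)\|.
\]
We use this for $k=1,2,3$ with $\Phi=m,\nabla^2u,\nabla^3u$, respectively.
Together with \eqref{major} and $|\E T_3|\leq\alpha\E|D|^2$, it shows that
\begin{align*}
 |\E Lu(W)|&\leq C\|m(W)\|\bigl(B_2s^{-2}+B_3s^{-3}+\alpha\beta B_1s^{-4}\bigr)\\
 &\quad+C\alpha\E|D|^2\bigl(|\E\nabla^3u(W)|+\beta s^{-4}\E m(W)\bigr).
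\end{align*}
Insert \eqref{mean} and \eqref{msize}, and use $\beta\leq64d^{1/2}s$ in the
first line and $\beta\leq d^{-1/4}\kappa$ in the second. Uniformly in $A\in\cC$,
we obtain
\begin{equation}\label{onescale}
\begin{split}
 |\E Lu(W)|&\leq Cd^{3/8}\bigl(B_2s^{-3/2}+(B_3+d^{1/2}\alpha B_1)s^{-5/2}\bigr)\\
 &\quad+C\alpha\E|D|^2\bigl((1+s^2)^{-3/2}+d^{1/2}\kappa s^{-3}\bigr).
\end{split}
\end{equation}

Now fix $A\in\cC$ and let $u_s(w)=\P(w+sZ\in\sqrt{1+s^2}\,A)$. This is the
Ornstein--Uhlenbeck semigroup applied to $1_A$ at time $\frac12\log(1+s^2)$.
Thus $\partial_su_s=\frac{s}{1+s^2}Lu_s$, and $u_s(w)$ tends to
$\P(Z\in A)=\E u_\sigma(Z')$ as $s\to\infty$. It follows that
\begin{equation}\label{interp}
 \E u_\sigma(W)-\E u_\sigma(Z')
 =-\int_\sigma^\infty\frac{s}{1+s^2}\,\E Lu_s(W)\dd s.
\end{equation}
Fubini's theorem applies because $|Lu_s(w)|\leq C(d^{1/2}s^{-2}+|w|s^{-1})$ by
Lemma~\ref{bessel}.

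As $\cC$ is invariant under dilations, the left-hand side of \eqref{interp} has
supremum at least $\kappa/4$ over $A\in\cC$ by Lemma~\ref{smooth}, and
\eqref{onescale} holds for each $u_s$. Against the weight $s/(1+s^2)$, the
functions $s^{-3/2}$ and $(1+s^2)^{-3/2}$ are integrable on $(0,\infty)$. For
the other two terms of \eqref{onescale}, we bound the weight by $s$ and use
\[
 \int_\sigma^\infty s^{-3/2}\dd s=16d^{3/8}\kappa^{-1/2},\qquad
 \int_\sigma^\infty s^{-2}\dd s=64d^{3/4}\kappa^{-1}.
\]
Hence $\kappa\leq C(a+b\kappa^{-1/2})$, where
\[
 a=d^{5/4}\alpha\E|D|^2+d^{3/8}B_2,\qquad b=d^{5/4}\alpha B_1+d^{3/4}B_3.
\]
So either $\kappa\leq2Ca$ or $\kappa\leq(2Cb)^{2/3}$, and \eqref{new} follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{FRthm}]
Let $r$ be the sum in brackets in \eqref{old}. Since $\kappa\leq1$, we may
assume that $r\leq1$. Each of the first three terms in brackets in \eqref{new}
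is at most $r$. For the last one, note that $d^{7/4}\alpha B_1\leq r^2$ and
$d^{1/4}B_3\leq r^2$. Also, $|T_3|\leq\alpha T_1$ gives
\[
 B_3\leq\|\E^WT_3\|\leq\alpha\|\E^WT_1\|\leq\alpha(\E|D|^2+B_1),
\]
so that $d^{7/4}B_3\leq r+r^2\leq2r$. Multiplying the two bounds on $B_3$ yields
$d^2B_3^2\leq2r^3$. Therefore
$d^{5/4}\alpha B_1+d^{3/4}B_3\leq r^2+\sqrt2\,r^{3/2}\leq3r^{3/2}$, and
\eqref{new} implies \eqref{old}.
\end{proof}

\begin{proof}[Proof of Remark~\ref{pairs}]
The coupling identity was used only to obtain \eqref{taylor}. Under the
assumptions of the remark, $\E W=0$, and $\E(W'\otimes W')=\E(W\otimes W)$ gives
$\E(D\otimes D)=2\lambda\Id$, that is, $\E T_2=\Id$. Expanding
$0=\lambda^{-1}\E\{u(W+D)-u(W)\}$ to third order in $D$ then yields
\eqref{taylor} with $\frac13$ in place of $\frac12$, and with the same bound on
$R$. The rest of the argument is unchanged.
\end{proof}

\begin{thebibliography}{99}
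\small

\bibitem{Ba} Ball, K. (1993). The reverse isoperimetric problem for Gaussian
measure. \emph{Discrete Comput. Geom.} \textbf{10} 411--420.

\bibitem{Be} Bentkus, V. (2003). On the dependence of the Berry--Esseen bound on
dimension. \emph{J. Statist. Plann. Inference} \textbf{113} 385--402.

\bibitem{BH} Bhattacharya, R. and Holmes, S. (2010). An exposition of G\"otze's
estimation of the rate of convergence in the multivariate central limit theorem.
arXiv:1003.4254.

\bibitem{Bo} Bonis, T. (2015). Rates in the central limit theorem and diffusion
approximation via Stein's method. arXiv:1506.06966.

\bibitem{BMNS} Butyrin, B., Moulines, E., Naumov, A. and Samsonov, S. (2026).
Sharp Gaussian approximation for Polyak--Ruppert averaged linear stochastic
approximation. arXiv:2611.15442.

\bibitem{CYZ} Cai, Z.-J., Yang, J.-C. and Zhang, Z.-S. (2026). Improved
Berry--Esseen bounds for multivariate nonlinear statistics in convex distance.
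arXiv:2610.10022.

\bibitem{CR} Chen, L.H.Y. and R\"ollin, A. (2010). Stein couplings for normal
approximation. arXiv:1003.6039.

\bibitem{CCK} Chernozhukov, V., Chetverikov, D. and Koike, Y. (2023). Nearly
optimal central limit theorem and bootstrap approximations in high dimensions.
\emph{Ann. Appl. Probab.} \textbf{33}. arXiv:2012.09513.

\bibitem{Fa} Fang, X. (2016). A multivariate CLT for bounded decomposable random
vectors with the best known rate. \emph{J. Theoret. Probab.} \textbf{29}.
arXiv:1408.0508.

\bibitem{FK} Fang, X. and Koike, Y. (2024). Large-dimensional central limit
theorem with fourth-moment error bounds on convex sets and balls. \emph{Ann.
Appl. Probab.} \textbf{34}. arXiv:2009.00339.

\bibitem{FR} Fang, X. and R\"ollin, A. (2015). Rates of convergence for
multivariate normal approximation with applications to dense graphs and doubly
indexed permutation statistics. \emph{Bernoulli} \textbf{21} 2157--2189.
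arXiv:1206.6586.

\bibitem{Go} G\"otze, F. (1991). On the rate of convergence in the multivariate
CLT. \emph{Ann. Probab.} \textbf{19} 724--739.

\bibitem{Li} Ling, Z. (2026). The multivariate Berry--Esseen theorem with an
absolute constant. arXiv:2611.02195.

\bibitem{NPY} Nourdin, I., Peccati, G. and Yang, X. (2022). Multivariate normal
approximation on the Wiener space: new bounds in the convex distance. \emph{J.
Theoret. Probab.} \textbf{35}. arXiv:2001.02188.

\bibitem{Ra} Rai\v{c}, M. (2019). A multivariate Berry--Esseen theorem with
explicit constants. \emph{Bernoulli} \textbf{25} 2824--2853.

\bibitem{RR} Rinott, Y. and Rotar, V. (1996). A multivariate CLT for local
dependence with $n^{-1/2}\log n$ rate and applications to multivariate graph
related statistics. \emph{J. Multivariate Anal.} \textbf{56} 333--350.

\bibitem{SY} Schulte, M. and Yukich, J.E. (2019). Multivariate second order
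Poincar\'e inequalities for Poisson functionals. \emph{Electron. J. Probab.}
\textbf{24}. arXiv:1803.11059.

\end{thebibliography}
\end{document}
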